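\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\Sph{{\mathbb S}^{n-1}}
\def\HH{{\mathcal H}}
\def\Ln{\lambda_n}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\esup}{ess\,sup}

\title[P\'olya-Szeg\H{o} extremals and the shell theorem]
{On P\'olya-Szeg\H{o} extremals\\ and Newton's shell theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Burchard-Ferone bound on the asymmetry of an extremal of the
P\'olya-Szeg\H{o} inequality has a short proof based on
Newton's shell theorem.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent Consider a function $u\ge 0$ on $\RR^n$ that {\em vanishes at
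infinity}, meaning that $\{u>t\}$ has finite measure for each $t>0$.
Replacing each of these level sets by the centered open ball of equal
volume produces the symmetric decreasing rearrangement $u^\star$, which
obeys the {\em P\'olya-Szeg\H{o} inequality}~\cite{PS}
\begin{equation}\label{eq:PS}
\|\nabla u^\star\|_p\le \|\nabla u\|_p\,.
\end{equation}
We call $u$ an {\em extremal} if the two sides are finite and equal
for some $p\in(1,\infty)$. Gradients are taken in the sense of
distributions.

An extremal can fail to be symmetric, since the part of its graph
above a plateau can be slid around at no cost.
Brothers and Ziemer~\cite{BZ} showed that critical points are
the only obstruction: an extremal is a translate of $u^\star$
whenever
$$
C=\{x\in\RR^n:\ 0<u(x)<\esup u,\ \nabla u(x)=0\}
$$
is a null set. (Their hypothesis is phrased for $u^\star$; by
Lemma~\ref{lem:balls} this makes no difference.)
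Cianchi and Fusco~\cite{CF} gave a quantitative version for functions
whose support has finite measure. Burchard and Ferone removed that
restriction and obtained the following explicit
estimate~\cite[Theorem~1]{BF}. We write $\Ln$ for Lebesgue
measure, $\omega_n$ for the volume of the unit ball (with
$\omega_0=1$), and $1/n'=1-1/n$.

\begin{Theorem}[Burchard-Ferone]\label{main}
Suppose that $u\ge 0$ vanishes at infinity on $\RR^n$, and that
$\|\nabla u\|_p=\|\nabla u^\star\|_p<\infty$ for some $1<p<\infty$.
Then there is a translation $\tau$ such that, for all $q\ge 1$ with
$u\in L^q$,
$$
\|u-u^\star\circ\tau\|_q\le
K_n^{1/q}\,\|u\|_q^{1/n'}\,\|u\chi_C\|_q^{1/n}\,,
\qquad K_n=\frac{2\omega_{n-1}}{\omega_n}\,.
$$
\end{Theorem}

The purpose of this note is to give a simpler proof.
Beyond elementary facts on integration and Sobolev functions, it takes
for granted only the coarea formula and the isoperimetric theorem.
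No result of \cite{BZ}, \cite{CF} or \cite{BF} is assumed.
The two companion estimates \cite[Theorems~2 and~3]{BF}
come from the same lemma as Theorem~\ref{main}, and we include them
for completeness.

\begin{Theorem}[Burchard-Ferone]\label{finite}
If, in addition, $\Ln(C)=\omega_n\rho^n<\infty$, then
$$
\|u-u^\star\circ\tau\|_p\le \rho\,\|\nabla u\|_p\,.
$$
For $p>n$ one also has $\|u-u^\star\circ\tau\|_\infty\le
M_{n,p}\,\rho^{1-n/p}\,\|\nabla u\|_p$,
with $M_{n,p}$ the constant in Morrey's inequality.
\end{Theorem}

We do not discuss the extensions to other functionals and
other rearrangements that are considered in~\cite{BF}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Outline of the argument}

It has been known since~\cite{BZ} that the level sets $\{u>t\}$ of an
extremal are balls, and that $|\nabla u|$ is constant on almost every
level sphere. The difficulty is to locate the centers $\xi_t$ of
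these balls. Theorem~\ref{main} rests on the inequality
\begin{equation}\label{eq:centers}
\omega_n|\xi_s-\xi_t|^n\le \Ln\bigl(C\cap\{s<u\le t\}\bigr)\,,
\qquad s<t\,,
\end{equation}
which is due to Burchard and Ferone.

Their proof builds on work of Ferone and Volpicelli~\cite{FV1,FV2}.
It differentiates the function $R(x)$ that gives the radius
of $\{u>u(x)\}$. When $C$ has positive measure, $R$ is merely of
bounded variation. Burchard and Ferone identify $C$ with the
singular part of the distribution function, remove the singular
continuous component by approximating $u$, restrict $R$ to line
segments, apply a chain rule in $BV$, and sum the jumps.

All of these steps can be replaced by one integration.
Think of the region $\{s<u\le t\}$ as a homogeneous body, and measure
the gravitational force that it exerts at $\xi_t$. Since the body is
the difference of two balls, the force is proportional to
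$\xi_s-\xi_t$. On the other hand, the coarea formula decomposes the
noncritical part of the body into uniform spherical shells, all
enclosing $\xi_t$. By Newton's theorem these exert no force, whether or
not they are concentric. Hence the critical set accounts for the
entire force:
\begin{equation}\label{eq:force}
\xi_s-\xi_t=\frac1{\omega_n}\int_{C\cap\{s<u\le t\}}
\frac{x-\xi_t}{|x-\xi_t|^n}\,dx\,.
\end{equation}
The theorem of Brothers and Ziemer can be read off from this identity.
To get \eqref{eq:centers} with its exact constant, we use that
Newton's theorem holds for all odd kernels of degree $1-n$, and choose
one whose positive level sets are balls. To our knowledge, the shell
theorem has not been applied to this problem before.

Section~\ref{sec:prelim} contains the shell theorem.
In Section~\ref{sec:levels} we recover the description of the level
sets from a single application of H\"older's inequality, and
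prove~\eqref{eq:centers}. Section~\ref{sec:main} integrates over the
levels.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and classical tools}\label{sec:prelim}

The open ball with center $a$ and radius $r$ is denoted by $B(a,r)$.
We assume that $M=\esup u\in(0,\infty]$, the case $u=0$ being trivial,
and define $r_t$ for $t>0$ by $\{u^\star>t\}=B(0,r_t)$.
For a set $E$ of locally finite perimeter, $\partial^*E$ is its reduced
boundary and $\Per E=\HH^{n-1}(\partial^*E)$. If $E$ agrees with a ball
up to a null set, then $\partial^*E$ is the bounding sphere.

The {\em isoperimetric theorem} \cite[Theorem~14.1]{Mag} says that a
set of finite positive measure has at least the perimeter of a ball of
the same measure, with equality only if it is a ball up to a null set.
(For $n=1$ this is elementary.)

The {\em coarea formula} says that for $0\le w\in W^{1,1}_{\rm loc}(\RR^n)$
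and Borel functions $f,\psi\ge0$,
\begin{equation}\label{eq:coarea}
\int f\,\psi(w)\,|\nabla w|\,dx
=\int_0^\infty\psi(t)\int_{\partial^*\{w>t\}}f\,d\HH^{n-1}\,dt\,.
\end{equation}
See \cite[Theorems~3.40 and~3.59]{AFP} for $\psi\equiv1$; truncating
$w$ gives the formula for indicator functions of intervals, and hence
for all $\psi$. Recall also that $\nabla w=0$ almost everywhere on each
set $\{w=t\}$.

The third tool is the shell theorem of
Newton~\cite[Book~I, Prop.~70]{New}. Its extension to odd kernels,
and the computation below, are classical; compare Eshelby~\cite{Esh}.

\begin{lemma}[Shell theorem]\label{lem:shell}
Let $k$ be continuous on $\RR^n\setminus\{0\}$, odd, and positively
homogeneous of degree $1-n$. If $r>|a|$, then
$$
\int_{B(a,r)}k\,dx=\int_{B(a,|a|)}k\,dx
\qquad\text{and}\qquad
\int_{\partial B(a,r)}k\,d\HH^{n-1}=0\,.
$$
\end{lemma}

\begin{proof}
For $r\ge|a|$, the ray from the origin in the direction
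$\theta\in\Sph$ meets $B(a,r)$ in a segment of length
$$
\ell(\theta)=a\cdot\theta+\sqrt{(a\cdot\theta)^2+r^2-|a|^2}\,.
$$
In polar coordinates, the homogeneity of $k$ cancels the Jacobian.
Since $k$ is odd and the square root is even in $\theta$,
\begin{equation}\label{eq:ball}
\int_{B(a,r)}k\,dx=\int_{\Sph}k(\theta)\,\ell(\theta)\,d\theta
=\int_{\Sph}k(\theta)\,(a\cdot\theta)\,d\theta\,.
\end{equation}
This does not depend on $r$, which is the first claim.
Differentiating in $r$ gives the second.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Level sets of extremals}\label{sec:levels}

From now on, $u$ is as in Theorem~\ref{main}. The content of the first
lemma is due to Brothers and Ziemer~\cite{BZ}. The proof is an
integrated form of the usual level-by-level proof of~\eqref{eq:PS}
(see~\cite{Tal}), arranged so that the distribution function is never
differentiated.

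\begin{lemma}\label{lem:balls}
There is a Borel function $g:[0,\infty)\to[0,\infty)$ such that
$$
|\nabla u^\star|=g(u^\star)\qquad\text{and}\qquad|\nabla u|=g(u)
$$
almost everywhere. For almost every $t\in(0,M)$, the set $\{u>t\}$ is
a ball up to a null set.
\end{lemma}

\begin{proof}
By radial symmetry, $|\nabla u^\star(x)|=\gamma(|x|)$ a.e.\ for some
finite Borel function $\gamma\ge0$. Let $Z$ be the countable set
consisting of $0$ and all $t$ with $\Ln(\{u^\star=t\})>0$. Put $g=0$ on
$Z$, and $g(t)=\gamma(r_t)$ elsewhere. If $u^\star(x)=t\notin Z$, then
$|x|=r_t$ by monotonicity, while $\nabla u^\star=0$ a.e.\ on
$\{u^\star\in Z\}$. Thus $|\nabla u^\star|=g(u^\star)$ a.e. Taking
$w=u^\star$, $f=1$ and $\psi=\chi_{\{g=0\}}$ in \eqref{eq:coarea}
shows that $g>0$ a.e.\ on $(0,M)$.

Since $u$ and $u^\star$ are equimeasurable and $g(0)=0$,
\begin{equation}\label{eq:norms}
\|g(u)\|_p=\|g(u^\star)\|_p=\|\nabla u^\star\|_p=\|\nabla u\|_p\,.
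\end{equation}
The coarea formula and the isoperimetric and H\"older inequalities give
\begin{align*}
\|\nabla u^\star\|_p^p
&=\int_0^M g(t)^{p-1}\Per\{u^\star>t\}\,dt
\le\int_0^M g(t)^{p-1}\Per\{u>t\}\,dt\\
&=\int g(u)^{p-1}|\nabla u|\,dx
\le\|g(u)\|_p^{p-1}\,\|\nabla u\|_p\,.
\end{align*}
By \eqref{eq:norms}, the two ends agree. Equality in the first
inequality forces $\{u>t\}$ to be a ball for a.e.\ $t\in(0,M)$.
Equality in the second makes $|\nabla u|$ and $g(u)$ proportional,
and hence equal by \eqref{eq:norms}.
\end{proof}

Let $G$ be the set of $t\in(0,M)$ for which $\{u>t\}$ agrees up to a
null set with a ball $B_t=B(\xi_t,r_t)$. It has full measure in
$(0,M)$, and $B_t\subset B_s$ for $s<t$ in $G$.

\begin{lemma}\label{lem:centers}
Inequality \eqref{eq:centers} holds for all $s<t$ in $G$.
\end{lemma}

\begin{proof}
Translate $u$ so that $\xi_t=0$, and write $\xi=\xi_s$. Set
$$
A=\{s<u\le t\}\,,\qquad E=C\cap A\,,\qquad D=B(\xi,|\xi|)\,.
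$$
We must show that $\Ln(D)\le\Ln(E)$.

Let $k$ be as in Lemma~\ref{lem:shell}. It is integrable over $A$,
which agrees with $B_s\setminus B_t$ up to a null set. Put $\psi=1/g$
on $(s,t]\cap\{g>0\}$ and $\psi=0$ elsewhere. By Lemma~\ref{lem:balls},
$\psi(u)|\nabla u|=\chi_{A\setminus E}$ a.e. Applying \eqref{eq:coarea}
to the positive and negative parts of $k$, we get
$$
\int_{A\setminus E}k\,dx
=\int_s^t\psi(h)\int_{\partial B_h}k\,d\HH^{n-1}\,dh=0\,,
$$
where the inner integrals vanish by Lemma~\ref{lem:shell}, because
$0\in B_t\subset B_h$. By the same lemma,
\begin{equation}\label{eq:ED}
\int_E k\,dx=\int_{B_s}k\,dx-\int_{B_t}k\,dx=\int_D k\,dx\,.
\end{equation}

If $\xi=0$, there is nothing to prove. Otherwise, choose
$$
k(x)=\sgn(x\cdot\xi)\left(\frac{2\,|x\cdot\xi|}{|x|^2}\right)^{n-1}.
$$
Since $D=\{x:|x|^2<2\,x\cdot\xi\}$, we have $k\ge1$ on $D$ and $k\le1$
outside $D$. Therefore \eqref{eq:ED} yields
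$$
\Ln(D\setminus E)\le\int_{D\setminus E}k\,dx
=\int_{E\setminus D}k\,dx\le\Ln(E\setminus D)\,,
$$
and so $\Ln(D)\le\Ln(E)$.
\end{proof}

The last step is the argument behind the bathtub
principle~\cite[Theorem~1.14]{LL}. The identity \eqref{eq:force}, which
we do not need below, results from taking $k(x)=x_i/|x|^n$ in
\eqref{eq:ED} and evaluating the right hand side by~\eqref{eq:ball}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the theorems}\label{sec:main}

It remains to integrate over the levels. Here we follow~\cite{BF},
with some shortcuts.

\begin{proof}[Proof of Theorem~\ref{main}]
For $s<t$ in $G$, the inclusion $B_t\subset B_s$ gives
$|\xi_s-\xi_t|\le r_s-r_t$. Hence $\xi_t$ converges to a point
$\xi_\infty$ as $t\uparrow M$ in $G$. Set $\tau(x)=x-\xi_\infty$, and
let
$$
F(t)=\Ln(\{u>t\})\,,\qquad F_C(t)=\Ln(\{u\chi_C>t\})\,.
$$
Passing to the limit in Lemma~\ref{lem:centers}, we find that
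\begin{equation}\label{eq:top}
\omega_n|\xi_t-\xi_\infty|^n\le F_C(t)\,,\qquad t\in G\,.
\end{equation}
A line parallel to $\xi_t-\xi_\infty$ meets the symmetric difference of
$B(\xi_t,r_t)$ and $B(\xi_\infty,r_t)$ in a set of length at most
$2|\xi_t-\xi_\infty|$. Thus, for $t\in G$,
\begin{align*}
\Ln\bigl(\{u>t\}\bigtriangleup\{u^\star\circ\tau>t\}\bigr)
&\le2\omega_{n-1}r_t^{n-1}|\xi_t-\xi_\infty|\\
&\le K_n\,F(t)^{1/n'}F_C(t)^{1/n}\,.
\end{align*}
Now use that $|a-b|^q\le|a^q-b^q|$ for $a,b\ge0$, followed by the
layer-cake formula and H\"older's inequality:
\begin{align*}
\|u-u^\star\circ\tau\|_q^q
&\le\int_0^M\Ln\bigl(\{u>t\}\bigtriangleup\{u^\star\circ\tau>t\}\bigr)
\,qt^{q-1}\,dt\\
&\le K_n\left(\int_0^M F(t)\,qt^{q-1}\,dt\right)^{1/n'}
\left(\int_0^M F_C(t)\,qt^{q-1}\,dt\right)^{1/n}\\
&=K_n\,\|u\|_q^{q/n'}\,\|u\chi_C\|_q^{q/n}\,.
\end{align*}
This is the claim for $q<\infty$. The limiting case $q=\infty$ holds
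as well: by \eqref{eq:top}, $u$ and $u^\star\circ\tau$ have the same
level sets above the height $\|u\chi_C\|_\infty$, so they differ by at
most that amount.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Translate $u$ so that $\xi_\infty=0$. Then $|\xi_t|\le\rho$ for
$t\in G$, by \eqref{eq:top}. For measurable $v,w\ge0$, Fubini's theorem
gives
\begin{align*}
\|v-w\|_p^p=p(p-1)\iint_{0<s<t}(t-s)^{p-2}
\Bigl[&\Ln(\{v>t\}\setminus\{w>s\})\\
+{}&\Ln(\{w>t\}\setminus\{v>s\})\Bigr]\,ds\,dt\,.
\end{align*}
For balls $B,B'$ of given radii, $\Ln(B\setminus B')$ is a
nondecreasing function of the distance between the centers. Take
$w=u^\star$, and compare $v=u$ with $v=u^\star(\cdot-\rho e)$, where
$e$ is a unit vector. This shows that
$$
\|u-u^\star\|_p\le\|u^\star(\cdot-\rho e)-u^\star\|_p
\le\rho\,\|\nabla u^\star\|_p=\rho\,\|\nabla u\|_p\,.
$$

For the second claim, write $u^\star(x)=\phi(|x|)$. Integrating the
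inclusions $\{|x|+\rho<r_t\}\subset B_t\subset\{(|x|-\rho)_+<r_t\}$
over $t\in G$, we obtain
$$
\phi(|x|+\rho)\le u(x)\le\phi\bigl((|x|-\rho)_+\bigr)
\qquad\text{for a.e.\ }x\,.
$$
If $p>n$, Morrey's inequality for $u^\star$ shows that both bounds lie
within $M_{n,p}\,\rho^{1-n/p}\,\|\nabla u\|_p$ of $u^\star(x)$.
\end{proof}

\end{document}
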